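# COLLECTIVE MODES OF QUANTUM HARD RODS IN A HARMONIC TRAP

Claude

*Autonomous unpublished manuscript*

## Notation and abbreviations

We use oscillator units, $\hbar=m=\omega_z=1$.

| Symbol | Meaning | Definition |
|---|---|---|
| $a$, $N$ | length and number of rods | (2) |
| $\lambda$ | coupling parameter | $a\sqrt N/a_z$ |
| $p,\ w,\ T$ | equilibrium profile and sound travel time | (3) |
| $q$ | density parameter | (4) |
| $\nu_j,\ \eta_j$ | mode frequencies and mode functions | (5) |
| $c,\ C$ | positive constants independent of $N$ | |
| LDA | local density approximation | |
| TG | Tonks–Girardeau | |

## 1. Introduction

Collective oscillations are a precise probe of atoms confined to narrow tubes. They were used to identify the super-Tonks gas [3], whose breathing mode is faster than the value $2\omega_z$ of the TG gas.

This signature was predicted in Astrakharchik's dissertation [1] and in [2]. There the gas-like state of strongly attractive bosons is modeled, at small gas parameter, by hard rods whose length is the one-dimensional scattering length. The one-dimensional fixed-node calculations of [1] solve this hard-rod problem. For trapped rods the dissertation obtains

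$$\frac{\omega^2}{\omega_z^2}\simeq 4+\frac{128\sqrt2}{15\pi^2}\,\lambda .\tag{1}$$

Three approximations enter this formula: the LDA, a sum rule [4] that in general only bounds the frequency from above, and an expansion in $\lambda$.

Related trapped gases have been studied by numerical hydrodynamics [5], perturbation theory around the TG gas [6] and few-body diagonalization [7]. The theory of inhomogeneous Luttinger liquids [8,9] postulates that the low-lying states are those of free phonons. Uniform hard rods are exactly solvable, and their dynamic structure factor was recently found [10], but a trap destroys integrability [11].

The closest rigorous results concern weak or vanishing interactions: the spectrum of mean-field bosons [12], bosonization of mean-field fermions on a torus [13], and Gaussian fluctuations of trapped free fermions [14]. To our knowledge, the collective modes of trapped rods at finite packing fraction have not been derived from the Schrödinger equation.

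Here we remove all three approximations. At every density below close packing we prove that the entire low-lying spectrum converges to that of free phonons, and we obtain the time-dependent density correlations. We find an exact equation for all mode frequencies. We also prove that the lowest internal excitation lies above $2\omega_z$ for every number of rods.

Section 2 states the results and Section 3 collects the tools. Section 4 treats large systems, Section 5 solves the mode equation, and Section 6 deals with arbitrary $N$. Section 7 concludes.

## 2. The model and main results

### 2.1 Model Hamiltonian

We consider $N\ge2$ bosons with

$$H=\sum_{j=1}^N\Big(-\frac12\frac{\partial^2}{\partial x_j^2}+\frac{x_j^2}2\Big),\qquad \Psi=0\ \text{ if some } |x_i-x_j|\le a .\tag{2}$$

Let $E_0<E_1\le\dots$ be the levels, counted with multiplicity. The center of mass separates. We call the levels of the relative motion *internal*.

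### 2.2 Hydrodynamic description

For $\lambda>0$ define $p(\tau)$, positive on $(0,T)$, by

$$\ddot p=-p-wp,\qquad w=\frac{\lambda p}\pi,\qquad p(0)=p(T)=0,\qquad\int_0^Tp^2d\tau=\pi .\tag{3}$$

Put $q=\frac23\max w$ and $s=w/\max w$. Then $\dot s^2=1-s^2+q(1-s^3)$, and the normalization reads

$$\lambda^2=\frac{9\pi}2\,q^2\int_0^1\frac{s^2\,ds}{\sqrt{1-s^2+q(1-s^3)}} .\tag{4}$$

The right side increases from $0$ to $\infty$ with $q$, so (3) has exactly one solution.

This solution parametrizes the LDA profile for the equation of state $E/N=\pi^2n_{1D}^2/[6(1-n_{1D}a)^2]$:

$$x=-\sqrt N\,\dot p,\qquad n_{1D}a=\frac w{1+w}.$$

Indeed, the local chemical potential is then $Np^2(\frac12+\frac w3)$, and local equilibrium is energy conservation for (3). The central packing fraction $3q/(2+3q)$ takes all values in $(0,1)$.

The speed of sound is $c_s=\sqrt N\,p(1+w)=dx/d\tau$. The linearized Euler equation for a displacement $\xi$ is $\nu^2\xi=\xi-n_{1D}^{-1}\partial_x(n_{1D}c_s^2\partial_x\xi)$. With $\eta=p\xi$ it becomes

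$$L\eta\equiv-\ddot\eta-w\eta=\nu^2\eta,\qquad\eta(0)=\eta(T)=0 .\tag{5}$$

Let $\nu_1<\nu_2<\dots$ be the frequencies and $\eta_j$ the normalized eigenfunctions. The positive solution $\eta=p$ is the dipole mode, so $\nu_1=1$. The breathing mode is $\nu_2$. The proofs use (3) and (5) only as definitions and do not assume the LDA.

### 2.3 Statement of the results

**Result 1 (excitation spectrum).** *Fix $\lambda>0$, put $a=\lambda/\sqrt N$ and let $N\to\infty$. For every $k$, the gap $E_k-E_0$ converges to the $k$-th of the numbers*

$$\sum_{j\ge1}m_j\nu_j,\qquad m_j=0,1,2,\dots,$$

*listed in increasing order with multiplicity, starting from $k=0$.*

**Result 2 (density correlations).** *Let $f\in C^2$ be real, with $f'$ and $f''$ bounded. Let $\delta A_f$ be the deviation of $A_f=\sum_jf(x_j/\sqrt N)$ from its ground-state mean. In the same limit,*

$$\langle\delta A_f\,e^{-it(H-E_0)}\delta A_f\rangle\to\sum_{j\ge1}\frac{f_j^2}{2\nu_j}e^{-i\nu_jt},\qquad f_j=\frac1{\sqrt\pi}\int_0^Tp\,f'(-\dot p)\,\eta_j\,d\tau .\tag{6}$$

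*The distribution of $\delta A_f$ tends to a centered Gaussian with variance $\sum_jf_j^2/2\nu_j$.*

**Result 3 (frequencies).** *For $j\ge2$, $z=\nu_j^2$ is the only root $z>1$ of*

$$\int_0^1\frac{2\sqrt{z(z-1)\big[(z-1)(4z-1)^2+\frac{27}4q^2(1+q)\big]}\ ds}{\big[(z-1-\frac32qs)^2+3z(z-1)\big]\sqrt{1-s^2+q(1-s^3)}}=j\pi .\tag{7}$$

*Each of these frequencies increases strictly with $\lambda$, and*

$$(1+q)(j^2-1)\le\nu_j^2-1\le\big(1+\tfrac32q\big)(j^2-1).\tag{8}$$

**Result 4 (any number of rods).** *For all $N\ge2$ and $a>0$, each gap $E_k-E_0$ is at least the corresponding gap of the TG gas, $a=0$. The same holds for the internal gaps. The lowest internal gap is strictly larger than $2$.*

## 3. Tools

### 3.1 Mapping onto fermions

Order the rods and subtract the excluded volume [15] by writing $x_j=\sqrt N\,u_j+a(j-\frac{N+1}2)$. Extend the wave function antisymmetrically in the $u_j$. Up to a constant,

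$$H=\sum_j\Big(-\frac{\partial_j^2}{2N}+\frac N2u_j^2\Big)+\frac\lambda2\sum_{i<j}|u_i-u_j| .\tag{9}$$

Let $\hat F(u)$ be the fraction of particles with $u_j\le u$. Then $\sum_{i<j}|u_i-u_j|=N^2\int\hat F(1-\hat F)\,du$.

Let $F$ and $G$ be distribution functions, and let $V'=U'+\beta(F-\frac12)$. Expanding $G(1-G)$ around $F$ and integrating by parts gives

$$\int U\,dG+\frac\beta2\int G(1-G)\,du=\int V\,dG-\frac\beta2\int(G-F)^2du+\text{const},\tag{10}$$

where the constant does not depend on $G$.

### 3.2 Self-consistent potential

Put $h_V=-\partial_u^2/2N+NV$, and let $\gamma_V$ project on its $N$ lowest levels. For a one-body density matrix $0\le\gamma\le1$ of trace $N$, put $F_\gamma(u)=N^{-1}\int_{-\infty}^u\gamma(v,v)\,dv$.

**Lemma 1.** *Let $U\in C^2$ have a bounded second derivative $U''\ge\kappa>0$, and let $\beta>0$. There is exactly one $F$ such that $V'=U'+\beta(F-\frac12)$ and $F=F_{\gamma_V}$. For every $\gamma$ of finite energy,*

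$$\operatorname{tr}h_V(\gamma-\gamma_V)\ge\frac{\beta N^2}2\int(F_\gamma-F)^2du .\tag{11}$$

*Proof.* The Hartree energy

$$\mathcal E(\gamma)=\operatorname{tr}h_U\gamma+\tfrac12\beta N^2\int F_\gamma(1-F_\gamma)\,du$$

is lower semicontinuous, and its sublevel sets are compact in trace norm. Let $\gamma_*$ be a minimizer and put $F=F_{\gamma_*}$. By (10),

$$0\le\mathcal E(\gamma)-\mathcal E(\gamma_*)=\operatorname{tr}h_V(\gamma-\gamma_*)-\tfrac12\beta N^2\int(F_\gamma-F)^2du .$$

Thus $\gamma_*$ minimizes $\operatorname{tr}h_V\gamma$. The levels are simple, so $\gamma_*=\gamma_V$. This proves existence and (11).

Uniqueness rests on a comparison principle:

$$V_1'\ge V_0'\quad\Longrightarrow\quad F_{\gamma_{V_1}}\ge F_{\gamma_{V_0}} .$$

To prove it, represent each Slater ground state by discrete imaginary-time paths in the region $u_1<\dots<u_N$. The path weight is a product of Gaussian steps, one-body factors and the indicator of this region. Each factor satisfies the lattice condition $\pi(X\vee Y)\pi(X\wedge Y)\ge\pi(X)\pi(Y)$. By the FKG inequality [16], decreasing functions of the path are therefore positively correlated.

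The ratio of the weights for $V_1$ and $V_0$ is decreasing, and so is $\hat F(u)$ at the middle time. Hence the mean of $\hat F(u)$ is at least as large for $V_1$ as for $V_0$. Now send the time step to zero, using Trotter's formula for quadratic forms [17], and then send the total time to infinity.

Let $F_0,F_1$ be two solutions, with potentials $V_0,V_1$. Call $r\ge0$ admissible if $F_1(\cdot+r)\ge F_0$. The value $r=\beta/\kappa$ is admissible by comparison, since $V_1'(u+r)\ge V_0'(u)$. Let $r$ be the smallest admissible value, and put $K=\sup V_0''<\infty$. Then

$$V_1'(u+r)\ge V_0'(u)+\kappa r\ge V_0'(u+\kappa r/K).$$

By comparison, $r(1-\kappa/K)$ is admissible, so $r=0$. Exchanging the two solutions gives $F_1=F_0$. ∎

From now on $V$, $F$, $\rho=F'$ and $h=h_V$ refer to the solution with $U=u^2/2$ and $\beta=\lambda$. By uniqueness $V$ is even, and we set $V(0)=0$. Label the levels $e_k$ and real orbitals $\phi_k$ by $k>-N$, so that $k\le0$ is the Fermi sea. Choose each $\phi_k$ positive near $-\infty$.

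Since $u^2/2\le V\le u^2+\lambda^2/8$, we have $e_0\le CN$. Comparison with the free heat kernel gives

$$N\rho(u)\le e^{e_0/N}\,e^{-h/N}(u,u)\le CN .$$

Thus $1\le V''=1+\lambda\rho\le C$. Put $H_0=\sum_jh_j-\sum_{k\le0}e_k$. By (10),

$$H=H_0-\frac{\lambda N^2}2\int(\hat F-F)^2du+\text{const}.\tag{12}$$

Fix $\theta>1$, independent of $N$, such that $(\theta-1)\lambda\rho\le\frac12$. The same pair $V,F$ solves the problem of Lemma 1 with $\beta=\theta\lambda$ and $U'=u-(\theta-1)\lambda(F-\frac12)$. Therefore every normalized antisymmetric state satisfies

$$\langle H_0\rangle\ge\frac{\theta\lambda N^2}2\int\big(\langle\hat F\rangle-F\big)^2du .\tag{13}$$

### 3.3 Single-particle levels

Put $\Omega=\pi/T$, $u(\tau)=\int_{T/2}^\tau p$ and $f_{kl}=\int f\phi_k\phi_l\,du$.

**Lemma 2.** *(a) For all $k$, $1\le e_{k+1}-e_k\le C$.*

*(b) As $N\to\infty$, $V'$ converges locally uniformly, and $V'(u(\tau))\to-\dot p(\tau)$. Let continuous functions $f_N$ converge locally uniformly to $f$, with $|f_N|\le C\sqrt{1+u^2}$. Then for fixed $k,l$,*

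$$e_k-e_l\to(k-l)\Omega,\qquad(f_N)_{kl}\to\hat f_{k-l},\qquad\hat f_m=\frac1T\int_0^Tf(u(\tau))\cos m\Omega\tau\,d\tau .\tag{14}$$

*Proof.* (a) We use a standard Wronskian argument. Let $\delta=e_{k+1}-e_k$ and $W=\phi_k\phi_{k+1}'-\phi_k'\phi_{k+1}$, so that $W'=-2N\delta\,\phi_k\phi_{k+1}$. The extrema of $W$ lie at the zeros of the two orbitals. These zeros interlace, so $W$ has the same sign at all of them. Hence $W<0$ everywhere.

The identity $[h,[h,u]]=V'$ gives $\delta^2u_{k,k+1}=(V')_{k,k+1}$. Integration by parts turns this into $\delta^2\int W=\int V''W$, which proves (a).

(b) The functions $F$ are uniformly Lipschitz and have bounded second moments. Along a subsequence, $F$ and $V'$ therefore converge locally uniformly, and $e_0/N\to\mu$. Weyl's law gives the limiting density $p/\pi$, where $p=\sqrt{2(\mu-V_\infty)}$ on an interval $(-R,R)$.

In the variable $d\tau=du/p$ we have $\dot p=-V_\infty'$ and $\ddot p=-p(1+\lambda p/\pi)$. The density has unit mass, so $p$ is the unique solution of (3). It follows that the whole sequence converges.

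On a compact part of $(-R,R)$, put $P_k=\sqrt{2(e_k/N-V)}$ and write

$$\phi_k=r_kP_k^{-1/2}\sin\vartheta_k,\qquad\phi_k'=Nr_kP_k^{1/2}\cos\vartheta_k .$$

The Schrödinger equation becomes

$$\vartheta_k'=NP_k+\frac{P_k'}{2P_k}\sin2\vartheta_k,\qquad(\ln r_k)'=-\frac{P_k'}{2P_k}\cos2\vartheta_k .$$

Since $V''$ is bounded, integration by parts shows that the oscillating terms contribute $O(1/N)$. So $\ln r_k$ and $\vartheta_k-N\int P_k$ are constant up to $O(1/N)$, and normalization bounds $r_k$.

The quantity $\phi_k'^2/2N^2+(e_k/N-V)\phi_k^2$ equals $r_k^2P_k/2$ and has derivative $-V'\phi_k^2$. For $0<u<R$ this gives

$$u\int_u^\infty\phi_k^2\le\int_u^\infty V'\phi_k^2=\tfrac12r_k^2P_k(u).$$

The limit of the right side vanishes as $u\to R$. No probability remains at or beyond the turning points, and hence $r_k^2\to2/T$.

Pass to a subsequence along which $\delta\to\delta_\infty\ge1$ and

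$$\vartheta_{k+1}-\vartheta_k\to\delta_\infty\tau+\alpha\pmod{2\pi}.$$

Then $W/N\to-(2/T)\sin(\delta_\infty\tau+\alpha)$. This limit is nonpositive. It vanishes at $\tau=0$ and $\tau=T$ by the tail estimate, because $W/N=-2\delta\int_{-\infty}^u\phi_k\phi_{k+1}=2\delta\int_u^\infty\phi_k\phi_{k+1}$. These conditions force $\alpha=0$ modulo $2\pi$ and $\delta_\infty T=\pi$.

Thus $\phi_k\phi_l\,du$ converges weakly to $T^{-1}\cos[(k-l)\Omega\tau]\,d\tau$. The Cauchy–Schwarz inequality and $\int u^2\phi_k^2\le C$ control the tails of $f_N$. This proves (14). ∎

### 3.4 Density fluctuations

Consider the Hilbert space $\mathfrak F$ with the following orthonormal basis. A vector $|S\rangle$ is obtained from the filled sea $\{k\le0\}\subset\mathbb Z$ by creating finitely many particles $k>0$ and equally many holes $l\le0$. The $N$-fermion space is the subspace without holes at $l\le-N$.

Let $\mathcal N$ count the holes, and put $D=\sum_{\rm particles}k+\sum_{\rm holes}|l|$. The operator $D$ has compact resolvent and $D\ge\mathcal N^2$. By Lemma 2(a), on the $N$-fermion space,

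$$D\le H_0\le CD .\tag{15}$$

For real $f$ define $X_f=\sum_jf(u_j)-N\int f\,dF$. Its variance in the Fermi sea is $\sigma_f^2=\sum_{k>0\ge l}f_{kl}^2$.

**Lemma 3.** *If $|f|\le\sqrt{1+u^2}$ and $|f'|\le n$ for an integer $n\ge1$, then $\sigma_f^2\le Cn$ and*

$$\pm(X_f^2-\sigma_f^2)\le Cn^{3/4}(1+D),\tag{16}$$

*with $C$ independent of $f$, $n$ and $N$.*

*Proof.* In the sums below $k>0\ge l$. The f-sum rule and Lemma 2(a) give

$$\sum(k-l)f_{kl}^2\le\sum(e_k-e_l)f_{kl}^2=\frac12\int f'^2\rho\le\frac{n^2}2 .$$

Also $f^2\le1+2h/N$, so $\sum_kf_{kl}^2\le C$ for every $l$. Use the second bound for $|l|<n$ and the first for $|l|\ge n$. The result is

$$\sigma_f^2\le Cn,\qquad K_f\equiv\sum\frac{f_{kl}^2}{k-l}\le C\ln 2n .$$

Write $X_f=B+B^\dagger+d$. Here $B=\sum f_{kl}c_l^\dagger c_k$ annihilates a particle–hole pair, and $d$ moves a particle or a hole. Let $\psi$ be normalized.

*The operator $d$.* For any one-body operator $A$ acting on $\mathcal N$ particles, $(\sum A_i)^2\le\mathcal N\sum A_i^2$. Combining this with $f^2\le1+2h/N$ and $\mathcal N\le N$ gives

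$$\|d\psi\|^2\le C\langle\mathcal N(\mathcal N+D/N)\rangle\le C\langle D\rangle .$$

*The operator $B$.* We use a kinetic-energy estimate of the type employed in [13]. The terms with $k>|l|$ contribute to $\|B\psi\|$ at most

$$\sum_k\Big(\sum_{|l|<k}f_{kl}^2\Big)^{1/2}\|c_k\psi\|\le(2K_f)^{1/2}\Big(\sum_kk\|c_k\psi\|^2\Big)^{1/2}.$$

The remaining terms are bounded in the same way, with particles and holes exchanged. Hence $\|B\psi\|^2\le C\ln(2n)\langle D\rangle$.

*The operator $B^\dagger$.* The matrix $(f_{kl})_{k>0\ge l}$ has bounded operator norm. The anticommutation relations then give $\sigma_f^2-C\mathcal N\le[B,B^\dagger]\le\sigma_f^2$. Therefore

$$\big|\,\|B^\dagger\psi\|^2-\sigma_f^2\big|\le C\ln(2n)\langle D\rangle .$$

Expanding $\|B^\dagger\psi+(B+d)\psi\|^2$ now yields (16), even with $\sqrt{n\ln2n}$ in place of $n^{3/4}$. ∎

We apply this estimate to a basis adapted to the whole line. With $u=-\cot\varphi$ and $0<\varphi<\pi$, the functions

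$$g_n'(u)=\sqrt{2/\pi}\,\sin\varphi\,\sin n\varphi,\qquad n\ge1,$$

form an orthonormal basis of $L^2(\mathbb R)$. Set $g_n(0)=0$. The second mean value theorem gives

$$|g_n|=\sqrt{\frac2\pi}\,\Big|\int_{\pi/2}^\varphi\frac{\sin n\varphi'}{\sin\varphi'}\,d\varphi'\Big|\le\frac2n\sqrt{1+u^2}.$$

Write $X_n=X_{g_n}=-N\int g_n'(\hat F-F)\,du$ and $\sigma_n=\sigma_{g_n}$. By Parseval's identity and (12), $H$ differs by a constant from

$$\mathcal H_N=H_0-\frac\lambda2\sum_{n\ge1}(X_n^2-\sigma_n^2).\tag{17}$$

Lemma 3, applied to $f=ng_n/2$, gives

$$\pm(X_n^2-\sigma_n^2)\le Cn^{-5/4}(1+D).\tag{18}$$

The series in (17) therefore converges uniformly in $N$, as a quadratic form relative to $1+D$.

## 4. Large system

### 4.1 Stability

The interaction in (17) is attractive and is not small. We show that nevertheless

$$cD-C\le\mathcal H_N\le C(1+D).\tag{19}$$

The upper bound follows from (15) and (18).

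For the lower bound, fix $M$ and put $Z=(X_1,\dots,X_M)$. Take a smooth real function $\chi$ supported in the unit ball of $\mathbb R^M$, with $\int\chi^2=1$. For $y\in\mathbb R^M$ put $\psi_y=\chi(Z-y)\psi$.

We have $|\partial_jZ|^2\le M$, and the kinetic energy carries the factor $1/2N$. The localization formula thus gives

$$\langle\psi|H_0|\psi\rangle\ge\int dy\,\langle\psi_y|H_0|\psi_y\rangle-C_M\|\psi\|^2 .$$

In the normalized state $\psi_y$ the total variance of $Z$ is at most $1$. By (13) and Bessel's inequality, in this state

$$\langle H_0\rangle\ge\tfrac12\theta\lambda\,|\langle Z\rangle|^2\ge\tfrac12\theta\lambda\,(\langle|Z|^2\rangle-1).$$

Integration over $y$ gives the operator inequality $\frac12\theta\lambda|Z|^2\le H_0+C_M$. Bounding the terms $n>M$ by (18), we obtain

$$\mathcal H_N\ge\big(1-\theta^{-1}-CM^{-1/4}\big)H_0-C_M .$$

A large fixed $M$ proves (19).

### 4.2 Excitation spectrum

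**Limit of the density operators.** The boson–fermion correspondence [18] identifies $\mathfrak F$ with the Fock space of the bosons

$$b_m=m^{-1/2}\sum_kc_{k-m}^\dagger c_k,\qquad m\ge1,$$

and gives $D=\sum_mm\,b_m^\dagger b_m$.

Let $g(0)=0$ and $|g'|\le C$. We allow $g$ to depend on $N$, provided $g'$ converges locally uniformly. By (14), the matrix elements of $X_g$ converge to those of

$$X_g^\infty=\sum_{m\ge1}\hat g_m\sqrt m\,(b_m+b_m^\dagger).$$

For a normalized eigenfunction $\psi$ of $K=H_0$ or $K=\mathcal H_N$, with eigenvalue $E$,

$$\langle X_g\psi|K-E|X_g\psi\rangle=\frac1{2N}\sum_j\langle g'(u_j)^2\rangle\le C .\tag{20}$$

Take $\psi=|S\rangle$ and $K=H_0$. Lemma 3 and (20) show that $D^{1/2}X_g|S\rangle$ is bounded uniformly in $N$. Since $D$ has compact resolvent,

$$X_g|S\rangle\to X_g^\infty|S\rangle\quad\text{in norm}.\tag{21}$$

**Convergence of the levels.** By (14), (18) and (21), the matrix elements of $\mathcal H_N$ converge to those of

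$$\mathcal H_\infty=\Omega D-\frac\lambda2\sum_n:\!(X_n^\infty)^2\!:\,.$$

Bounds (18) and (19) pass to the limit. Thus $\mathcal H_\infty$ has the same form domain as $D$ and has discrete spectrum. The finite combinations of the $|S\rangle$ form a core for its quadratic form.

Let $\epsilon_k^N$ and $\epsilon_k^\infty$ be the levels of $\mathcal H_N$ and $\mathcal H_\infty$. The min–max principle, with trial spaces in this core, gives $\limsup\epsilon_k^N\le\epsilon_k^\infty$.

By (19), the normalized eigenvectors $\Psi_k^N$ have bounded $\langle D\rangle$. From any subsequence we can extract another along which $\epsilon_k^N\to\epsilon_k$ and $\Psi_k^N\to\Psi_k$ in norm, for every $k$. The limits $\Psi_k$ are orthonormal and lie in the form domain of $D$.

For fixed $n$, the vectors $X_n\Psi_k^N$ are bounded. By (21) they converge weakly to $X_n^\infty\Psi_k$. Using (21) again, and (18) for dominated convergence in $n$, we get

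$$\langle S|\mathcal H_N|\Psi_k^N\rangle\to\langle S|\mathcal H_\infty|\Psi_k\rangle .$$

Hence $\mathcal H_\infty\Psi_k=\epsilon_k\Psi_k$. Orthonormality implies $\epsilon_k\ge\epsilon_k^\infty$. We conclude that $\epsilon_k^N\to\epsilon_k^\infty$ and that the $\Psi_k$ form a complete eigenbasis.

**Diagonalization.** Put

$$\zeta_m(\tau)=\sqrt{2/T}\,\sin m\Omega\tau,\qquad Q_m=-\frac{b_m+b_m^\dagger}{\sqrt{2m\Omega}} .$$

Integration by parts in $\hat g_m$ gives

$$X_g^\infty=\frac1{\sqrt\pi}\sum_mQ_m\int_0^Tp\,g'(u(\tau))\,\zeta_m\,d\tau .\tag{22}$$

Since $p\,d\tau=du$, Parseval's identity for the $g_n'$ yields

$$\mathcal H_\infty=\sum_mm\Omega\,b_m^\dagger b_m-\frac12\sum_{m,m'}w_{mm'}:\!Q_mQ_{m'}\!:\,,\qquad w_{mm'}=\int_0^Tw\,\zeta_m\zeta_{m'}\,d\tau .\tag{23}$$

The spring matrix $m^2\Omega^2\delta_{mm'}-w_{mm'}$ is exactly the operator $L$ of (5).

To handle the infinite number of oscillators, keep $w_{mm'}$ only for $m,m'\le M$. The truncated Hamiltonian consists of $M$ coupled oscillators and free ones. Its squared frequencies are the eigenvalues of the truncated spring matrix $L_M>0$. Its ground state is Gaussian, with

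$$\langle Q(t)Q(0)\rangle=\tfrac12L_M^{-1/2}e^{-itL_M^{1/2}}.$$

Because $w$ is bounded, the matrix $w_{mm'}/\sqrt{mm'}$ is Hilbert–Schmidt. The truncation error therefore lies between $\pm o(1)(1+D)$ as $M\to\infty$. By (19), the levels converge, and the ground states converge in the form norm. Also $L_M\to L$ in the norm resolvent sense.

The gaps of $\mathcal H_\infty$ are thus $\sum m_j\nu_j$. Its ground state is Gaussian, with the same correlation function and $L$ in place of $L_M$. This proves Result 1. ∎

### 4.3 Density correlation function

Define $g$ by $g(0)=0$ and $g'=f'\circ V'$, and put $\varepsilon=\sup_u|\hat F-F|$. For ordered particles,

$$\frac{x_j}{\sqrt N}-V'(u_j)=\lambda\Big(\frac{j-1/2}N-F(u_j)\Big).$$

Consequently $|\partial_j(A_f-X_g)|\le C\varepsilon$. The first gap tends to $1$, so the variational principle gives

$$\operatorname{Var}(A_f-X_g)\le\frac CN\sum_j\big\langle|\partial_j(A_f-X_g)|^2\big\rangle\le C\langle\varepsilon^2\rangle .$$

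Since $\hat F$ is monotone and $F$ is uniformly Lipschitz, $\varepsilon^3\le C\int(\hat F-F)^2du$. Moreover $\sigma_n^2\le N\int g_n^2\rho\le CN/n^2$. With (18) and (19), these bounds give $\langle\varepsilon^3\rangle\le C/N$. We may therefore replace $\delta A_f$ by $X_g-\langle X_g\rangle$.

By (21), $X_g\Psi_0^N$ converges weakly to $X_g^\infty\Psi_0$. It has bounded $\langle D\rangle$ by Lemma 3, (19) and (20), so it converges in norm. In particular $\langle X_g\rangle\to0$.

Expand this vector in the eigenbasis $\Psi_k^N$. Each spectral weight converges, and so does their sum. The correlation function thus converges to that of $X_g^\infty$. By (22) and $g'(u(\tau))\to f'(-\dot p)$, this limit is (6).

Finally, the span of the $|S\rangle$ is a core for the field operator $X_g^\infty$. Hence (21) implies $e^{irX_g}\to e^{irX_g^\infty}$ strongly for real $r$. The limiting distribution is Gaussian, which proves Result 2. ∎

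## 5. Collective modes

### 5.1 Exact solution

Let $v=\dot w(0)$. From (3),

$$\ddot w=-w-w^2,\qquad\dot w^2=v^2-w^2-\tfrac23w^3,\qquad v^2=\tfrac94q^2(1+q).$$

So $-(w+\frac12)/6$ is a translated Weierstrass function, and (5) is the two-gap Lamé equation. We solve it by Hermite's method of products of solutions [19].

For $z>1$ define the positive function

$$G=(w-z+1)^2+3z(z-1).$$

Substitution of the equations for $w$ shows that $\dddot G+4(z+w)\dot G+2\dot wG=0$. It follows that

$$\Sigma^2=\tfrac12G\ddot G-\tfrac14\dot G^2+(z+w)G^2$$

is constant. At $\tau=0$ we have $G=(z-1)(4z-1)$, $\dot G=-2(z-1)v$ and $\ddot G=2v^2$. Thus

$$\Sigma^2=z(z-1)\big[(z-1)(4z-1)^2+3v^2\big]>0 .$$

The definition of $\Sigma$ is precisely the condition for

$$\eta(\tau)=\sqrt G\,\sin\Big(\Sigma\int_0^\tau\frac{d\tau'}G\Big)$$

to solve $L\eta=z\eta$. This solution vanishes at $T$ and has $j-1$ interior zeros if and only if $\Sigma\int_0^Td\tau/G=j\pi$. By Sturm's theorem, this holds exactly at $z=\nu_j^2$. Changing the integration variable to $s$ gives (7).

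### 5.2 Dependence on the density

Put $\eta=p\xi$ and $s=\sin\varphi$, with $0<\varphi<\pi$. Then

$$\dot\varphi^2=\Gamma\equiv1+q\Big(1+\frac{s^2}{1+s}\Big).$$

Since $\int\eta(L-1)\eta=\int p^2\dot\xi^2$, the numbers $\nu_j^2-1$ are the min–max values of

$$\frac{\int_0^\pi\Gamma^{1/2}\sin^2\!\varphi\ (\partial_\varphi\xi)^2\,d\varphi}{\int_0^\pi\Gamma^{-1/2}\sin^2\!\varphi\ \xi^2\,d\varphi}.$$

For $\Gamma=1$ these values are $j^2-1$. The bounds $1+q\le\Gamma\le1+\frac32q$ prove (8). Increasing $q$ multiplies $\Gamma$ by a factor bounded below by a constant larger than $1$, which proves strict monotonicity. This completes the proof of Result 3. ∎

At small $\lambda$ we have $q\simeq2\sqrt2\lambda/3\pi$ and $T\simeq\pi-2q$. Equation (7) reduces to $\nu_j[T+6q/(4j^2-1)]\simeq j\pi$, and therefore

$$\nu_j^2=j^2\Big[1+\frac{32\sqrt2}{3\pi^2}\,\frac{j^2-1}{4j^2-1}\,\lambda+O(\lambda^2)\Big].$$

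For $j=2$ this recovers (1). At large $\lambda$, (4) and (8) show that every $\nu_j$ with $j\ge2$ is of order $\lambda^{2/3}$.

The sum rule used in [1] is not exact for any $\lambda>0$. In hydrodynamics it gives the harmonic mean of the $\nu_j^2$ with weights $f_j^2$, for $f=x^2$. These weights are the squared components of $w\dot w$, and only even $j$ occur. Since $L(w\dot w)=4(1+w)\,w\dot w$, this function is not a single mode. The sum rule therefore lies strictly above $\nu_2^2$.

## 6. Arbitrary number of particles

Put $y_j=x_j-a(j-\frac{N+1}2)$. Up to a constant, (2) becomes the TG Hamiltonian plus $a\Lambda$, where

$$\Lambda=\sum_j\Big(j-\frac{N+1}2\Big)y_j .$$

Remove the center of mass. Regard $y_1\le\dots\le y_N$ as the eigenvalues of a traceless Hermitian matrix $Y$, with $|Y|^2=\operatorname{tr}Y^2$.

Multiplication by $\prod_{i<j}(y_j-y_i)$ identifies functions of $Y$ that are invariant under conjugation with fermionic wave functions. It also identifies the two Laplacians [20]. The internal Hamiltonian is thus the restriction to invariant functions of

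$$-\tfrac12\nabla_Y^2+\tfrac12|Y|^2+a\Lambda(Y).$$

Here $\Lambda$ is the sum, over $k=1,\dots,N-1$, of the sum of the $k$ largest eigenvalues. By Ky Fan's variational principle it is a convex function of $Y$.

We use two theorems.

* **Brascamp–Lieb [21].** If a convex potential is added to a harmonic one, the ground state $\Phi$ is the oscillator Gaussian times a log-concave function.
* **Caffarelli [22].** The optimal transport map $\mathcal T$ from a Gaussian measure to a probability measure with log-concave density relative to it is a contraction. Its Jacobian $J$ is symmetric, with $0\le J\le1$ almost everywhere.

Let $\mathcal T$ carry $d\mathsf g\propto e^{-|Y|^2}dY$ to $\Phi^2dY$. By uniqueness of the optimal map, $\mathcal T$ commutes with conjugation. So $f\circ\mathcal T$ is invariant whenever $f$ is, and

$$\int(f\circ\mathcal T)^2d\mathsf g=\int f^2\Phi^2dY,\qquad\int|\nabla(f\circ\mathcal T)|^2d\mathsf g\le\int|\nabla f|^2\Phi^2dY .\tag{24}$$

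The internal gaps are the min–max values of $\frac12\int|\nabla f|^2\Phi^2\big/\int f^2\Phi^2$ over invariant $f$. As in Milman's contraction principle [23], (24) shows that each gap is at least its value at $a=0$. Adding the center-of-mass ladder gives the same comparison for the full spectrum.

At $a=0$ the lowest internal gap equals $2$. It is simple, with eigenfunction $|Y|^2-\text{const}$. Suppose the gap equals $2$ for some $a>0$, and let $f\Phi$ be the excited state. Then $f\circ\mathcal T$ has mean zero, equality holds in (24), and we may normalize $f$ so that $f\circ\mathcal T=|Y|^2-\text{const}$.

Put $\mathsf v=(\nabla f)\circ\mathcal T$. Almost everywhere $J\mathsf v=2Y$ and $|J\mathsf v|=|\mathsf v|$. Since $0\le J\le1$, this implies $J\mathsf v=\mathsf v$, and hence $JY=Y$.

Invariance gives $\mathcal T(0)=0$, so integration along rays yields $\mathcal T(Y)=Y$. Then $\Phi$ is the oscillator Gaussian, which requires $a\Lambda$ to be constant. This contradiction proves Result 4. ∎

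## 7. Conclusions

We have derived the collective modes of trapped quantum hard rods from the many-body Schrödinger equation. For every $\lambda$, the low-lying spectrum and the macroscopic density fluctuations converge to those of free phonons. The phonon frequencies are the roots of (7), and formula (1) of [1] is the first-order term for one of them. The lowest internal excitation lies above $2\omega_z$ for every particle number.

These results concern the hard-rod Hamiltonian. For bosons with contact attraction, that model remains an approximation valid at small gas parameter, and we make no statement about their stability. We have not estimated the rate of convergence in $N$.
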